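\documentclass[reqno,12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nzero}{\mathbb N_0}

\begin{document}

\title{\Large A short solution of Nathanson's problem on minimal asymptotic bases and maximal asymptotic nonbases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $h\ge2$. In 1974, Nathanson asked whether the complement in $\Nzero=\{0,1,2,\ldots\}$ of a minimal asymptotic basis of order $h$ can be a maximal asymptotic nonbasis of order $h$. Erd\H{o}s and Nathanson showed that it can for $h=2$, and Chen recently did so for $h\ge3$. We give a short, self-contained proof which treats all $h\ge2$ by a single greedy construction.

\section{Introduction}

Throughout, $\Nzero$ is the set of nonnegative integers, and $[u,v]$ is the set of integers $n$ with $u\le n\le v$. For $A\subseteq\Nzero$ and $j\ge1$, the sumset $jA$ consists of the sums of $j$ elements of $A$, repetitions being allowed. Let $h\ge2$. The set $A$ is an \emph{asymptotic basis of order $h$} if $\Nzero\setminus hA$ is finite, and an \emph{asymptotic nonbasis of order $h$} if $\Nzero\setminus hA$ is infinite. Such a basis is \emph{minimal} if deleting any one of its elements leaves a nonbasis. Such a nonbasis is \emph{maximal} if adjoining any one new element of $\Nzero$ produces a basis.

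Minimal asymptotic bases go back to St\"ohr \cite{Stohr1955} in 1955, and H\"artter \cite{Hartter1956} established their existence for every order in 1956. In 1974, Nathanson \cite{Nathanson1974} introduced maximal asymptotic nonbases and raised the following question.

\medskip
\noindent{\bf Nathanson's Problem.} Is there a minimal asymptotic basis of order $h$ whose complement in $\Nzero$ is a maximal asymptotic nonbasis of order $h$?
\medskip

In 1976, Erd\H{o}s and Nathanson \cite{ErdosNathanson1976} answered it affirmatively for $h=2$. In 2026, Chen \cite{Chen2026} settled all $h\ge3$ by a recursion built from four kinds of blocks, for each of which the sumsets of both parts are worked out. Related results are surveyed in \cite{Nathanson2023}.

The purpose of this paper is a simpler proof of their result, valid for all $h\ge2$ at once.

\begin{theorem}\label{thm1}
Let $h\ge2$. There is a minimal asymptotic basis $A\subseteq\Nzero$ of order $h$ such that $B=\Nzero\setminus A$ is a maximal asymptotic nonbasis of order $h$.
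\end{theorem}

The proof retains one device from earlier work: the representations of a sparse sequence of integers $N$ are prescribed by inserting elements $N-s$ into a long gap. For order $2$ this goes back to Erd\H{o}s and Nathanson \cite{ErdosNathanson1975,ErdosNathanson1976}, and a general form of it appears in Larsen \cite[Theorem 2]{Larsen2026}. As in \cite{Chen2026}, we apply it to $A$ and $B$ alternately, with a schedule $\sigma$ which returns to every requirement infinitely often.

Two changes shorten the argument. First, $N$ is chosen greedily, as the next integer not yet represented. The integers in between are then represented by definition, and one kind of block suffices. Second, we do not build an $h$-term representation through a given element within one block. A block only passes from $j$ summands to $j+1$, and an induction on $j$ does the rest. No earlier result is used in the proof.

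\section{Lemmas}

We begin with an elementary fact about intervals, a variant of \cite[Lemma 2.1]{Chen2026}.

\begin{lemma}\label{lem1}
Let $C\subseteq\Nzero$ have least element $e$ and greatest element $v$. Suppose that $[u,v]\subseteq C$, where $u\le v$, and that consecutive elements of $C$ differ by at most $v-u+1$. Then
\[
 [u+(h-1)e,\,hv]\subseteq hC.
\]
\end{lemma}

\begin{proof}
If an interval $[x,y]$ has at least $v-u+1$ elements, then its translates by consecutive elements of $C$ overlap or are adjacent, so $[x,y]+C=[x+e,y+v]$. Apply this $h-1$ times, starting from $[u,v]$.
\end{proof}

We now describe the construction of a partition $\Nzero=A\sqcup B$. For $k\ge0$, write
\[
 (X_k,d_k)=
 \begin{cases}
 (B,\,0)&\text{if $k$ is even},\\
 (A,\,h-1)&\text{if $k$ is odd}.
 \end{cases}
\]
Let $t_0=0$, $t_1=20$ and $t_2=20h+4$. Place $[1,t_1]$ in $A$ and $\{0\}\cup[t_1+1,t_2]$ in $B$. Thus $d_k=(h-1)\min X_k$. Put $N_0=t_1+d_0$ and $N_1=t_2+d_1$. Then perform the following step for $k=2,3,\ldots$.

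\medskip
\noindent{\bf Step $k$.} The interval $[0,t_k]$ has already been partitioned. Let
\begin{equation}\label{eq1}
 N_k=\min\bigl\{n>N_{k-2}:\ n\notin h(X_k\cap[0,t_k])\bigr\},
 \qquad t_{k+1}=N_k-d_k.
\end{equation}
Choose a set $S_k\subseteq[d_k,d_k+k]$. Place the integers $N_k-s$ with $s\in S_k$ in $X_k$, and all other integers of $[t_k+1,t_{k+1}]$ in $X_{k+1}$.
\medskip

The integers $N_k-s$ lie in $[t_{k+1}-k,t_{k+1}]$, so Step $k$ makes sense provided that $t_{k+1}-t_k>k$. The sets $S_k$ will be specified in Section 3. The next two lemmas hold however they are chosen.

\begin{lemma}\label{lem2}
Every step can be carried out. Moreover, the lengths $\ell_k=t_k-t_{k-1}$ satisfy
\begin{equation}\label{eq2}
 \ell_k\ge\ell_{k-1}+2k\qquad\text{and}\qquad |t_k-ht_{k-1}|\le hk
\end{equation}
for all $k\ge2$.
\end{lemma}

\begin{proof}
The initial values satisfy \eqref{eq2} for $k=2$. Suppose that $[0,t_k]$ has been partitioned and that \eqref{eq2} holds for the indices $2,\ldots,k$. Summing the first inequality gives
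\begin{equation}\label{eq3}
 \ell_k\ge k^2+k+18\ge6k+4.
\end{equation}
Put $J_0=\{0\}$ and $J_i=[t_{i-1}+1,t_i-i]$ for $1\le i\le k$. These intervals are nonempty, and $J_i\subseteq X_i$ by construction. Hence the set $C=X_k\cap[0,t_k-k]$ contains $J_k,J_{k-2},\ldots$, down to $J_0$ or $J_1$, which begins at $\min C$. For $1\le i\le k-1$, we have
\[
 \min J_{i+1}-\max J_{i-1}=\ell_i+i\le\ell_{k-1}+k-1<\ell_k-k=|J_k|.
\]
So Lemma~\ref{lem1} applies to $C$ with $[u,v]=J_k$. Since $N_{k-2}=t_{k-1}+d_k$, it yields
\[
 [N_{k-2}+1,\,h(t_k-k)]\subseteq hC.
\]
On the other hand, $ht_k+1$ exceeds both $N_{k-2}$ and every sum of $h$ elements of $[0,t_k]$. Therefore $h(t_k-k)<N_k\le ht_k+1$, and so
\[
 |t_{k+1}-ht_k|\le h(k+1).
\]
Together with \eqref{eq2}, this gives $\ell_{k+1}\ge h\ell_k-h(2k+1)$. By $h\le2(h-1)$ and \eqref{eq3},
\[
 \ell_{k+1}-\ell_k\ge(h-1)(\ell_k-4k-2)\ge2k+2.
\]
Thus \eqref{eq2} holds for $k+1$. In particular $\ell_{k+1}>k$, so Step $k$ can be carried out.
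\end{proof}

It follows that $t_k\ge k$, and that the construction partitions all of $\Nzero$.

\begin{lemma}\label{lem3}
Let $k\ge2$.

{\rm(i)} Every integer $n$ with $N_{k-2}<n<N_k$ belongs to $hX_k$.

{\rm(ii)} Every representation of $N_k$ as a sum of $h$ elements of $X_k$ has a summand $N_k-s$ with $s\in S_k$, and this summand exceeds $t_k$.
\end{lemma}

\begin{proof}
Part (i) is immediate from \eqref{eq1}. In a representation as in (ii), some summand exceeds $t_k$, again by \eqref{eq1}. The other $h-1$ summands add up to at least $d_k$, so this one is at most $t_{k+1}$. The only elements of $X_k$ in $[t_k+1,t_{k+1}]$ are the integers $N_k-s$ with $s\in S_k$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Let $\sigma(k)$ be one more than the exponent of $3$ in $k$. Then $1\le\sigma(k)\le k$, and $\sigma$ takes each positive integer value at infinitely many even $k$ and at infinitely many odd $k$. We run the construction with the following choices.

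For even $k$, let
\[
 j_k=\min\{\sigma(k),h-1\},\qquad S_k=[0,k]\setminus j_kB.
\]
For odd $k$, let
\[
 S_k=\{s_k\},\qquad
 s_k=\begin{cases}
 \sigma(k)&\text{if }\sigma(k)\in(h-1)A,\\
 h-1&\text{otherwise}.
 \end{cases}
\]
Since $\min A=1$, we always have $s_k\in(h-1)A$ and $s_k\ge h-1$. In both cases $S_k\subseteq[d_k,d_k+k]$. Also, $S_k$ depends only on the partition of $[0,k]$, which is known before Step $k$. So these choices are legitimate.

\medskip
\noindent\emph{The set $B$ is a nonbasis.} For every even $k\ge2$, we claim that
\begin{equation}\label{eq4}
 N_k\notin(j_k+1)B.
\end{equation}
Otherwise, write $N_k$ as a sum of $j_k+1$ elements of $B$, and append zeros to obtain $h$ summands. By Lemma~\ref{lem3}(ii), one of the original summands is $N_k-s$ with $s\in S_k$. Removing it gives $s\in j_kB$, contrary to the definition of $S_k$. This proves \eqref{eq4}. Since $j_k=h-1$ for infinitely many even $k$, the set $\Nzero\setminus hB$ is infinite.

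\medskip
\noindent\emph{The nonbasis $B$ is maximal.} Let $a\in A$ and $B'=B\cup\{a\}$. Suppose that $1\le j\le h-1$ and that there is an integer $n\in jB'\setminus jB$. For every large even $k$ with $j_k=j$, we have $n\in S_k$, and hence
\begin{equation}\label{eq5}
 N_k=(N_k-n)+n\in(j+1)B'.
\end{equation}
There are such $k$, so \eqref{eq4} shows that $(j+1)B'\setminus(j+1)B$ is nonempty as well. Starting from $j=1$ and $n=a$, we obtain \eqref{eq5} by induction for each $j\in[1,h-1]$. As $0\in B'$, it follows that $N_k\in hB'$ for all large even $k$. By Lemma~\ref{lem3}(i), every other large integer already lies in $hB$. Thus $B'$ is an asymptotic basis of order $h$.

\medskip
\noindent\emph{The set $A$ is a basis.} For every odd $k\ge3$, we have $N_k=(N_k-s_k)+s_k\in hA$. By Lemma~\ref{lem3}(i), every other large integer also lies in $hA$.

\medskip
\noindent\emph{The basis $A$ is minimal.} Let $a\in A$ and $A'=A\setminus\{a\}$. Suppose that $1\le j\le h-1$ and that there is an integer $n\in jA\setminus jA'$. Put $r=h-1-j$. Since $1\in A$, we have $n+r\in(h-1)A$, so $s_k=n+r$ for infinitely many odd $k$. For each of them,
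\[
 N_k-r=(N_k-s_k)+n\in(j+1)A.
\]
Assume that $N_k-r$ is a sum of $j+1$ elements of $A'$. Appending $r$ ones, we get a representation of $N_k$ by $h$ elements of $A$. By Lemma~\ref{lem3}(ii), it contains the summand $N_k-s_k>t_k>1$, which must be one of the original $j+1$ summands. Removing it from the original sum gives $n\in jA'$, a contradiction. Hence $(j+1)A\setminus(j+1)A'$ is infinite. Starting from $j=1$ and $n=a$, we conclude by induction that $hA\setminus hA'$ is infinite. Thus $A'$ is an asymptotic nonbasis of order $h$.

Theorem~\ref{thm1} is proved. \qed

\begin{thebibliography}{9}

\bibitem{Chen2026} S.-Q. Chen, On a problem of Nathanson related to minimal asymptotic bases and maximal asymptotic nonbases, arXiv:2609.07361 (2026).

\bibitem{ErdosNathanson1975} P. Erd\H{o}s and M. B. Nathanson, Oscillations of bases for the natural numbers, Proc. Amer. Math. Soc. 53 (1975), 253--258.

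\bibitem{ErdosNathanson1976} P. Erd\H{o}s and M. B. Nathanson, Partitions of the natural numbers into infinitely oscillating bases and nonbases, Comment. Math. Helv. 51 (1976), 171--182.

\bibitem{Hartter1956} E. H\"artter, Ein Beitrag zur Theorie der Minimalbasen, J. Reine Angew. Math. 196 (1956), 170--204.

\bibitem{Larsen2026} D. Larsen, Three questions of Erd\H{o}s--Nathanson on asymptotic bases of order 2, arXiv:2603.03472 (2026).

\bibitem{Nathanson1974} M. B. Nathanson, Minimal bases and maximal nonbases in additive number theory, J. Number Theory 6 (1974), 324--333.

\bibitem{Nathanson2023} M. B. Nathanson, Extremal problems and the combinatorics of sumsets, arXiv:2310.18277 (2023).

\bibitem{Stohr1955} A. St\"ohr, Gel\"oste und ungel\"oste Fragen \"uber Basen der nat\"urlichen Zahlenreihe I, II, J. Reine Angew. Math. 194 (1955), 40--65, 111--140.

\end{thebibliography}

\end{document}
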